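\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{{\cal A}}
\newcommand{\als}{\alpha_{\rm s}}
\newcommand{\rope}{\rho_{\rm OPE}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\sc\large Level-by-level constraints on Regge models\\ from the operator product expansion}\\[1cm]
{\bf Abstract}
\end{center}
We determine when the operator product expansion (OPE) fixes the decay constants of individual highly excited mesons at large $N_c$. Earlier determinations assume that the decay constants have a smooth expansion in $1/n$. We assume nothing about their $n$ dependence. Instead, let the OPE, logarithms included, diverge no faster than $k!/(RQ^2)^k$, and let the masses follow a Regge trajectory of slope $B$ with power and logarithmic corrections. We prove that, if $RB>\pi$, then $F^2(n)=\rope(M^2)\,dM^2/dn$ to all orders in $1/n$. For an analytic trajectory the error is $O(e^{-cM^2})$ for every $c<\sqrt{R^2-\pi^2/B^2}$. The threshold and the exponent are both optimal. In particular, for $RB\le\pi$ the formula can fail already at leading order.

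\section{Introduction}

At large $N_c$ a current-current correlator is a sum over narrow mesons \cite{tHooft}, and the OPE of this sum has often been used to constrain Regge models \cite{GP1,GP2,Afonin,Sanz,CGP}. Mondejar and Pineda \cite{MP1} included the perturbative logarithms systematically. For a spectrum $M^2(n)=Bn+A+C/n+\cdots$ they obtained the vector decay constants through order $1/n^2$, and they found that the vector and axial slopes need not be equal. In Ref.~\cite{MP2} they treated scalar currents and logarithmic terms in the masses, for which the OPE fixes the ratio of $F^2(n)$ to $dM^2/dn$. Bochicchio \cite{Boch} gave the leading behavior for any spin. Boito et al.\ \cite{Boito} started from general expansions of the masses and residues and derived the form of the OPE and of the duality violations.

All these matchings take as an input that $F^2(n)$ is a smooth function of $n$. This is a real assumption. We will see that the formal OPE, even to all orders, does not imply the leading relation $F^2(n)\to{\rm constant}$. Tauberian theorems avoid the assumption \cite{QR,MZ,MPal}, but they control sums over windows of states.

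In this article we obtain the decay constants one level at a time, with no ansatz for them. The input is a bound $k!/(RQ^2)^k$ on the terms and remainders of the OPE at Euclidean momenta. We show the following.
\begin{itemize}
\item If $RB>\pi$, the matching formula holds for each level to all orders in $1/n$. On an analytic trajectory it holds beyond all orders, with an error that decays at the exponential rate $\kappa=\sqrt{R^2-\pi^2/B^2}$ (Theorem~\ref{main}).
\item Neither the condition $RB>\pi$ nor the rate $\kappa$ can be improved, even among positive models that reproduce any given number of OPE terms exactly (Theorem~\ref{sharp}).
\item The decay constants remain determined when the masses are irregular, provided that their spacing stays above $\pi/R$ (Theorem~\ref{irregular}).
\end{itemize}
We also prove the all-order formula under the smoothness assumption of Ref.~\cite{MP1}, where no growth bound is needed.

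Factorial divergence of the condensate series is generally expected \cite{Zhit,Shifman}, but its rate in QCD is not known, and we do not prove the bound for QCD. It holds with $R=2\pi/B$, twice the threshold value, for the models of Ref.~\cite{MP1} truncated at any order.

Our tools are classical. The description of the spectrum by a Dirichlet series follows Refs.~\cite{deRafael,Boito}. Lemmas~\ref{borel} and \ref{watson} adapt the Watson--Nevanlinna argument \cite{Sokal} to logarithmic coefficients, and Lemma~\ref{plana} is a form of the Abel--Plana formula. Band-limited test functions were used for spectral asymptotics in Ref.~\cite{MPal}. The mechanism that isolates one level is the one behind P\'olya's theorem on the singularities of Dirichlet series \cite{Levinson}; we implement it with Ingham's inequality \cite{Ingham}.

\section{Correlators}

We work in the chiral limit with the vector current $J^\mu=\sum_fQ_f\bar\psi_f\gamma^\mu\psi_f$. We write $z=Q^2$ and fix a unit of mass. The Adler function is
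\be
\cA(z)=-z\frac{d\Pi}{dz}=z\sum_i\frac{F_i^2}{(z+M_i^2)^2},\qquad F_i^2\ge0,
\ee
with finitely many states below any given mass. Equivalently,
\be
\cA(z)=z\int_0^\infty d\sigma\,\sigma L(\sigma)e^{-\sigma z},\qquad
L(\sigma)=\sum_iF_i^2e^{-\sigma M_i^2},
\label{laplace}
\ee
where $L$ is analytic for $\Re\sigma>0$.

We write the OPE as $\sum_{k\ge0}\cA_k(z)$. The term $\cA_k$ collects the operators of dimension $2k$ and equals $z^{-k}$ times a function of $\als(z)$. A prescription for the renormalons is understood, so that each $\cA_k$ is a definite function. Like the running coupling, these functions are taken to be real for $z>0$ and analytic on a region
\[
S=\{|z|\ge z_0,\ |\arg z|\le 3\pi/2\}
\]
of the Riemann surface of $\ln z$. Asymptotic freedom gives
\be
\cA_0(z)\to\rho_\infty=\frac{N_c}{12\pi^2}\sum_fQ_f^2\qquad(|z|\to\infty\ \hbox{in }S).
\ee

\medskip\noindent
{\bf Definition.} The OPE {\it has radius} $R$, with $0<R<\infty$, if for every $r<R$ there are constants $K$ and $z_1$ such that
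\begin{align}
|\cA_k(z)|&\le K\,k!\,r^{-k}|z|^{1/2-k}, && z\in S,\ k\ge0, \label{H1}\\
\Big|\cA(z)-\sum_{k<N}\cA_k(z)\Big|&\le K\,N!\,r^{-N}z^{1/2-N}, && z\ge z_1,\ N\ge1. \label{H2}
\end{align}

The factor $|z|^{1/2}$ leaves room for logarithms. The true correlator appears only in Eq.~(\ref{H2}), and only at real Euclidean momenta. An OPE of radius $R$ also has every smaller radius. We use no other property of the $\cA_k$, so finitely many power corrections may be included in $\cA_0$. Below, $K$ denotes constants that may change from line to line.

The spectral function of the $k$th term and the optimally truncated spectral function are
\be
\rho_k(t)=\frac1{2\pi}\int_{-\pi}^{\pi}d\theta\,\cA_k(te^{i\theta}),\qquad
\rope(t)=\sum_{k\le Rt}\rho_k(t)\qquad(t\ge z_0).
\label{rho}
\ee
Each $\rho_k$ is analytic for $\Re t\ge z_0$ and obeys the bound (\ref{H1}) there. A pure power $z^{-k}$ with $k\ge1$ has $\rho_k=0$, so power corrections enter $\rope$ only through their logarithms.

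Stirling's formula gives three consequences of the definition. For every $r<R$,
\begin{align}
|\cA_k(z)|&\le Ke^{-rk/R}|z|^{1/2}&&\hbox{for }z\in S,\ |z|\ge k/R,\label{a}\\
\cA(z)-\sum_{k<N}\cA_k(z)&=O(e^{-rz})&&\hbox{for }N=Rz+O(1),\label{b}\\
\rope(t)-\sum_{k<N}\rho_k(t)&=O(t^{1/2-N})&&\hbox{for fixed }N.\label{c}
\end{align}
For Eq.~(\ref{c}), note that $k!(rt)^{-k}$ is log-convex in $k$, so on $N+1\le k\le Rt$ it is largest at an endpoint. In particular $\rope$ is bounded and tends to $\rho_\infty$.

We call {\it cut points} any nondecreasing sequence $t_k\ge z_0$ with $0\le t_k-k/R\le{\rm const}$. By Eq.~(\ref{a}),
\be
\rope(t)-\sum_{k:\,t_k\le t}\rho_k(t)=O(e^{-rt})\qquad\hbox{for every }r<R.
\label{cut}
\ee
The Laplace transform of this difference is analytic for $\Re\sigma>-R$, so the choice of cut points will not matter.

\section{Matching}

A {\it trajectory of slope} $B>0$ is a function $\nu(t)$, analytic in a half-plane $\Re t\ge t_*$ and real on the real axis, such that
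\be
\sup_{\Re t\ge x}|\nu'(t)-1/B|\to0\qquad(x\to\infty).
\ee
For large $n$ we define
\be
\nu(\lambda_n)=n,\qquad w_n=\frac{\rope(\lambda_n)}{\nu'(\lambda_n)}=\rope(\lambda_n)\frac{d\lambda_n}{dn}.
\ee
Note that $\lambda_{n+1}-\lambda_n\to B$.

The spectrum {\it follows the trajectory with accuracy} $\delta_n\to0$ if all but finitely many states can be assigned to levels $n\ge n_0$ so that $|M_i^2-\lambda_n|\le\delta_n$ for the states of level $n$. We denote by $F^2(n)$ the sum of $F_i^2$ over the level. For a single tower this is the squared decay constant of the $n$th meson. Degenerate or nearly degenerate daughters are also allowed.

\begin{theorem}\label{main}
Let the OPE have radius $R$, and let the spectrum follow a trajectory of slope $B$ with accuracy $\delta_n$. Then $RB\le2\pi$. If $RB>\pi$, the following hold.
\begin{itemize}
\item[(i)] If $\delta_n=O(n^{-q})$ with $q>0$, then $F^2(n)=w_n+O(n^{-q})$.
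\item[(ii)] If $\delta_n=O(e^{-b\lambda_n})$ with $b>0$, then
\be
F^2(n)=w_n+O(e^{-c\lambda_n})\quad\hbox{for every }c<\min(b,\kappa),\qquad
\kappa=\sqrt{R^2-\frac{\pi^2}{B^2}}\,.
\ee
\end{itemize}
\end{theorem}

For $\delta_n=0$ any $b$ is allowed, and the rate is $\kappa$. We prove the theorem in the next three subsections.

\subsection{Smeared matching}

We first turn the Euclidean bound into a property of $L(\sigma)$ at complex $\sigma$.

\begin{lemma}\label{borel}
If the OPE has radius $R$, then $g_1(\sigma)=L(\sigma)-\int_{z_0}^\infty dt\,\rope(t)e^{-\sigma t}$ continues analytically from $\Re\sigma>0$ to the disc $|\sigma|<R$.
\end{lemma}

\begin{proof}
Choose cut points and put $\Pi_k(\zeta)=-\int_{t_k}^\zeta\cA_k(u)\,du/u$. Then
\[
\Pi_k(te^{-i\pi})-\Pi_k(te^{i\pi})=2\pi i\rho_k(t),
\]
and Eq.~(\ref{a}) gives $|\Pi_k(\zeta)|\le Ke^{-rt_k}|\zeta|^{1/2}$ for $|\zeta|\ge t_k$, $|\arg\zeta|\le\pi$. Let $H_k$ be the contour that comes from $-\infty$ below the negative axis, runs counterclockwise around the circle $|\zeta|=t_k$, and returns above the axis. For $\sigma>0$ define
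\be
L_k(\sigma)=\frac1{2\pi i}\int_{H_k}d\zeta\,\Pi_k(\zeta)e^{\sigma\zeta}
=\int_{t_k}^\infty dt\,\rho_k(t)e^{-\sigma t}+E_k(\sigma).
\label{Lk}
\ee
The contribution $E_k$ of the circle is entire, and $|E_k(\sigma)|\le Kt_k^{3/2}e^{-(r-|\sigma|)t_k}$. Hence $\sum_kE_k$ is analytic for $|\sigma|<R$. By Eq.~(\ref{cut}) it suffices to show that $L=\sum_kL_k$ for $0<\sigma<R$.

Fix $\ell<r<R$. The bounds above show that $\sigma\sum_k|L_k(\sigma)|$ is integrable on $(0,\ell)$. For $z>0$,
\[
I_k(z)\equiv\int_0^\ell d\sigma\,\sigma L_k(\sigma)e^{-\sigma z}
=\frac1{2\pi i}\int_{H_k}d\zeta\,\Pi_k(\zeta)W(z-\zeta),
\]
where
\[
W(u)=\int_0^\ell d\sigma\,\sigma e^{-\sigma u}=\frac{1-(1+\ell u)e^{-\ell u}}{u^2}.
\]
Suppose first that $t_k\le z-1$. By Cauchy's theorem the term $1/u^2$ of $W$ contributes $-\Pi_k'(z)=\cA_k(z)/z$. Since $|z-\zeta|\ge1$ on $H_k$, the rest of $W$ is bounded by $(1+\ell)e^{-\ell z}e^{\ell\,\Re\zeta}$. Suppose next that $t_k>z-1$. Then $|W|\le Ke^{\ell(t_k-z)}$ on the circle and $|W|\le|\zeta|^{-2}$ on the cut. In both cases
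\[
\Big|I_k(z)-{\bf 1}_{t_k\le z-1}\,\frac{\cA_k(z)}z\Big|\le Kt_k^{3/2}e^{-(r-\ell)t_k}e^{-\ell z}.
\]
We sum over $k$ and use Eq.~(\ref{b}) to obtain $\sum_kI_k(z)=\cA(z)/z+O(e^{-\ell z})$. The part $\sigma>\ell$ of the integral in Eq.~(\ref{laplace}) is also $O(e^{-\ell z})$. Therefore
\[
p(z)=e^{\ell z}\int_0^\ell d\sigma\,\sigma\Big[L(\sigma)-\sum_kL_k(\sigma)\Big]e^{-\sigma z}
\]
is bounded on the positive axis. This function is entire of exponential type and is bounded for $\Re z\le0$. The Phragm\'en--Lindel\"of theorem in the two remaining quadrants shows that it is bounded everywhere. It tends to zero as $z\to-\infty$, so it vanishes identically. Thus $L=\sum_kL_k$ on $(0,\ell)$, and $\ell<R$ was arbitrary.
\end{proof}

Now take $h\in C_c^\infty(-R,R)$ and $\varphi(t)=\int d\tau\,h(\tau)e^{-i\tau t}$. We integrate $g_1(x+i\tau)$ against $h(\tau)e^{i\tau s}$ and let $x\to0^+$. This gives
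\be
\sum_iF_i^2\,\varphi(M_i^2-s)-\int_{z_0}^\infty dt\,\rope(t)\varphi(t-s)
=\int d\tau\,h(\tau)e^{i\tau s}g_1(i\tau)=O(s^{-N})
\label{smear}
\ee
for every $N$, by integration by parts. The estimate is uniform over functions $h$ supported in a fixed compact subinterval, with uniform bounds on each derivative.

Taking $\varphi\ge0$ with $\varphi(0)>0$, we see that the sum of $F_i^2$ over a window of fixed length in $M^2$ is uniformly bounded. In particular $F^2(n)$ is bounded.

We can now prove $RB\le2\pi$. If $R>2\pi/B$, we may use $\varphi(t)=\sin^2(\pi t/B)\,|\hat\chi(t)|^2$, where $\hat\chi(t)=\int d\tau\,\chi(\tau)e^{-i\tau t}$ and $\chi\ne0$ is smooth with sufficiently small support. Set $s=\lambda_n$ in Eq.~(\ref{smear}) and let $n\to\infty$. The numbers $M_i^2-s$ approach multiples of $B$, so the sum tends to zero by dominated convergence. The integral tends to $\rho_\infty\int\varphi>0$, a contradiction.

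\subsection{Summation over the trajectory}

\begin{lemma}\label{plana}
Assume Eq.~(\ref{H1}). The function
\[
g_2(\sigma)=\sum_{n\ge n_0}w_ne^{-\sigma\lambda_n}-\int_{z_0}^\infty dt\,\rope(t)e^{-\sigma t}
\]
continues analytically to $\Re\sigma>-R$, $|\Im\sigma|<2\pi/B$. The function $\sum_{n\ge n_0}(-1)^ne^{-\sigma\lambda_n}$ continues analytically to the strip $|\Im\sigma|<\pi/B$.
\end{lemma}

\begin{proof}
Fix $0<\eta<1/(8B)$ and take $t_*\ge z_0$ so large that $|\nu'-1/B|\le\eta$ for $\Re t\ge t_*$. Discarding the levels below $t_*$ changes the sums by entire functions. In this half-plane $\Im\nu(x+iy)$ has the sign of $y$ and modulus at least $(1/B-\eta)|y|$. Hence the only zeros of $\sin\pi\nu$ are the $\lambda_n$.

Choose cut points $t_k\ge t_*$ at which $\nu$ is a half-integer. For $\sigma>0$ apply the residue theorem to $\pi\cot(\pi\nu)\rho_ke^{-\sigma t}$ in $\Re t>t_k$. With $\cot\pi\nu=\mp i\,[1+2/(e^{\mp2\pi i\nu}-1)]$ in the upper and lower half-planes, we get
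\be
\sum_{\lambda_n>t_k}\frac{\rho_k(\lambda_n)}{\nu'(\lambda_n)}e^{-\sigma\lambda_n}
-\int_{t_k}^\infty dt\,\rho_k(t)e^{-\sigma t}
=\sum_\pm\int_{t_k}^{t_k\pm i\infty}dt\,\frac{\rho_k(t)e^{-\sigma t}}{e^{\mp2\pi i\nu(t)}-1}.
\label{AP}
\ee
Write $t=t_k\pm iy$ with $y\ge0$. The number $e^{\mp2\pi i\nu}$ has negative real part for $y\le B$ and modulus larger than $2$ for $y\ge B$. The denominator therefore has modulus at least $\frac12e^{2\pi(1/B-\eta)y}$. By Eq.~(\ref{a}), the right side of Eq.~(\ref{AP}) at complex $\sigma$ is bounded by
\[
Ke^{-(r+\Re\sigma)t_k}\int_0^\infty dy\,(t_k+y)^{1/2}\,e^{[\,|\Im\sigma|-2\pi(1/B-\eta)]\,y}.
\]
The sum over $k$ converges locally uniformly for $\Re\sigma>-r$ and $|\Im\sigma|<2\pi(1/B-\eta)$. The first claim follows from Eq.~(\ref{cut}), since $r<R$ and $\eta$ are arbitrary.

In the same way,
\[
\sum_{\lambda_n>t_0}(-1)^ne^{-\sigma\lambda_n}
=-\frac1{2i}\int_{t_0-i\infty}^{t_0+i\infty}dt\,\frac{\nu'(t)e^{-\sigma t}}{\sin\pi\nu(t)},
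\]
and this integral converges for $|\Im\sigma|<\pi(1/B-\eta)$.
\end{proof}

\subsection{Level-by-level matching}

We use Ingham's inequality \cite{Ingham}: if real numbers $\lambda_m$ satisfy $\lambda_{m+1}-\lambda_m\ge\gamma>0$ and $T_1>\pi/\gamma$, then every finite sum obeys
\[
\sum_m|a_m|^2\le K\int_{-T_1}^{T_1}d\tau\,\Big|\sum_ma_me^{-i\tau\lambda_m}\Big|^2,
\]
with $K$ depending only on $\gamma$ and $T_1$.

\begin{lemma}\label{interp}
Let $\lambda_{m+1}-\lambda_m\ge\gamma$ for $m\ge n_0$, and let $T>\pi/\gamma$. There are functions $h_n\in C_c^\infty(-T,T)$, with each derivative bounded uniformly in $n$, such that
\be
\varphi_n(t)=\int d\tau\,h_n(\tau)e^{-i\tau(t-\lambda_n)}
\quad\hbox{satisfies}\quad\varphi_n(\lambda_m)=\delta_{nm}\quad(n,m\ge n_0).
\ee
Moreover $|\varphi_n(t)|+|\varphi_n'(t)|\le K_N(1+|t-\lambda_n|)^{-N}$ for every $N$.
\end{lemma}

\begin{proof}
Take $\pi/\gamma<T_1<T$. By Ingham's inequality the functionals $\sum_ma_me^{-i\tau\lambda_m}\mapsto a_n$ are uniformly bounded in $L^2(-T_1,T_1)$. So there are functions $u_n$ of bounded norm in this space with $\int d\tau\,u_ne^{-i\tau\lambda_m}=\delta_{nm}$. Let $h_n$ be the convolution of $u_n(\tau)e^{-i\tau\lambda_n}$ with a fixed smooth $\chi$ of unit integral supported in $|\tau|<T-T_1$. Then $\varphi_n(t)=\hat\chi(t-\lambda_n)\int d\tau\,u_ne^{-i\tau t}$, which has the stated properties.
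\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Let $\pi<RB\le2\pi$. Choose $T$ with $\pi/B<T<R$; in case (ii) take $c\ge0$ and require also $c^2+T^2<R^2$. This is possible exactly because $c<\kappa$. Increase $n_0$ so that Lemma~\ref{interp} applies. By Lemmas~\ref{borel} and \ref{plana},
\[
g(\sigma)=\sum_{m\ge n_0}\Big[\sum_{i\in m}F_i^2e^{-\sigma M_i^2}-w_me^{-\sigma\lambda_m}\Big]
\]
is analytic in the union of the half-plane $\Re\sigma>0$ and the disc $|\sigma|<R$. Indeed, it equals $g_1-g_2$ up to an entire function.

For $x>0$ put $\psi_n(t)=e^{-x(t-\lambda_n)}\varphi_n(t)$, so that $\psi_n(\lambda_m)=\delta_{nm}$. Integrating $g$ term by term gives the exact identity
\be
F^2(n)-w_n=e^{x\lambda_n}\int d\tau\,h_n(\tau)e^{i\tau\lambda_n}g(x+i\tau)
+\sum_{m\ge n_0}\sum_{i\in m}F_i^2\,\big[\psi_n(\lambda_m)-\psi_n(M_i^2)\big].
\label{master}
\ee

For (i), let $x\to0^+$. The first term is $O(n^{-N})$ for every $N$, by integration by parts. Since $F^2(m)$ is bounded, the second term is at most
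\[
K\sum_m\delta_m(1+|\lambda_m-\lambda_n|)^{-N}.
\]
This is $O(n^{-q})$ for $N>q+1$.

For (ii), note that the half-strip $\Re\sigma\ge-c$, $|\Im\sigma|\le T$ lies in the domain of $g$. The first term of Eq.~(\ref{master}) is thus analytic in $x$ near $[-c,\infty)$. The second term is bounded by
\[
K(1+|x|)e^{|x|\sup_m\delta_m}\sum_m\delta_me^{-(\lambda_m-\lambda_n)\Re x},
\]
so it is analytic for $\Re x>-b$. The left side does not depend on $x$, and the identity therefore holds at $x=-c$. There both terms are $O(e^{-c\lambda_n})$.
\end{proof}

The left side of Eq.~(\ref{master}) involves the renormalon prescription only through $w_n$. Any two prescriptions that satisfy the hypotheses therefore give the same $w_n$, to the stated accuracy.

\subsection{Optimality}

To construct examples we need a converse of Lemma~\ref{borel}.

\begin{lemma}\label{watson}
Let $\cA_0$ be analytic and bounded on $S$, and define $L_0$ by Eq.~(\ref{Lk}). Suppose that $G=L-L_0$ continues analytically to $|\sigma|<R$, with Taylor coefficients $G_j$. Then the terms $\cA_0$ and $\cA_k=k!\,G_{k-1}z^{-k}$, $k\ge1$, satisfy Eqs.~(\ref{H1}) and (\ref{H2}).
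\end{lemma}

\begin{proof}
Equation~(\ref{H1}) follows from Cauchy's estimates. For $z>t_0$ we have $\cA-\cA_0=z\int_0^\infty d\sigma\,\sigma Ge^{-\sigma z}$, and $|G(\sigma)|\le Ke^{t_0\sigma}$ for $\sigma\ge0$. Treating $\sigma\le r$ and $\sigma\ge r$ separately, Cauchy's estimates give
\[
\Big|G(\sigma)-\sum_{j<N}G_j\sigma^j\Big|\le K(\sigma/r)^Ne^{t_0\sigma}\qquad(\sigma\ge0,\ N\ge0).
\]
The remainder after the term $\cA_N$ is then at most $K(N+1)!\,r^{-N}z(z-t_0)^{-N-2}$. For any $r'<r$ we have $z-t_0\ge(r'/r)z$ at large $z$, which gives Eq.~(\ref{H2}) with $r'$.
\end{proof}

\begin{theorem}\label{sharp}
Fix a trajectory of slope $B$, an integer $J\ge1$, and a function $\cA_0$ that is analytic on $S$, real for $z>0$, and tends to $\rho_\infty$. Let $0\le c\le\sqrt3\,\pi/B$ and $0\le\epsilon<B\rho_\infty$. There is a correlator with positive residues and the following properties.
\begin{itemize}
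\item[(i)] $\cA=\cA_0+O(z^{-J-1})$, and all further OPE terms are pure powers, so $\rope=\rho_0$.
\item[(ii)] For large $n$, $M^2(n)=\lambda_n$ and $F^2(n)=w_n+\epsilon(-1)^ne^{-c\lambda_n}$.
\item[(iii)] The OPE has radius $\sqrt{c^2+\pi^2/B^2}$. If $\epsilon=0$ it has radius $2\pi/B$.
\end{itemize}
Any finite set of light states may be prescribed in addition.
\end{theorem}

\begin{proof}
Use (ii) as a definition for $n\ge n_0$, with $n_0$ so large that these residues are bounded below by a positive constant. Add the light states. By Lemma~\ref{plana} with $\cA_k=0$ for $k\ge1$, the $w_n$ part of $L-L_0$ is analytic for $|\Im\sigma|<2\pi/B$. The alternating part is analytic if $|\Im\sigma|<\pi/B$ or $\Re\sigma>-c$. This union contains the disc $|\sigma|^2<c^2+\pi^2/B^2$. Lemma~\ref{watson} gives (iii).

It remains to cancel $G_0,\dots,G_{J-1}$. This amounts to adding to finitely many residues numbers $x_n$ with $\sum_nx_n\lambda_n^j=d_j$ for $j<J$, where the $d_j$ are given. Such a change adds an entire function to $G$ and preserves (iii). Take $x_n=X^{-1}P(\lambda_n/X)$ for $X\le\lambda_n\le2X$, with $P$ a polynomial of degree less than $J$. The conditions read
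\[
\frac1X\sum_{X\le\lambda_n\le2X}P(\lambda_n/X)\,(\lambda_n/X)^j=\frac{d_j}{X^j}.
\]
As $X\to\infty$ the matrix of this linear system tends to the invertible Gram matrix $B^{-1}\int_1^2du\,u^{i+j}$. Hence $x_n=O(1/X)$, and positivity is preserved for large $X$.
\end{proof}

One may take for $\cA_0$ the QCD expansion through any given dimension, with its logarithms and condensates. With $c=\kappa$ and $\epsilon>0$, Theorem~\ref{sharp} shows that the rate in Theorem~\ref{main} cannot be increased for any $R$ in $(\pi/B,2\pi/B]$. With $c=0$ it shows that for $RB\le\pi$ the residues can alternate between $B\rho_\infty-\epsilon$ and $B\rho_\infty+\epsilon$, for any $\epsilon<B\rho_\infty$. Alternating residues of a similar kind were proposed for the vector-tensor correlator in Ref.~\cite{CM}.

Without a growth bound, even the complete formal OPE is insufficient. In a model with $M^2(n)=Bn$ and residues bounded below, add to $F^2(n)$ a small multiple of the coefficient of $y^n$ in
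\[
\frac{y^{n_0}\exp[-(1-y)^{-1/2}]}{1+y}.
\]
The numerator is smooth on the closed unit disc and nonzero at $y=-1$. The coefficients are therefore a nonzero constant times $(-1)^n$, plus rapidly decreasing terms. At $y=e^{-B\sigma}$ the function vanishes faster than any power of $\sigma$ as $\sigma\to0^+$, so no term of the OPE changes.

The models of Ref.~\cite{MP1}, truncated at any order, have radius $2\pi/B$. Their residues are of the form $f(\lambda_n)/\nu'(\lambda_n)$, where $f$ is analytic for large $|t|$ in $|\arg t|\le3\pi/4$ and tends to $\rho_\infty$ (the trajectory $\nu$ is constructed in Section~\ref{allorders}). For any bounded analytic $f$ in this sector, put
\be
\cA^f(z)=z\int_{t_*}^\infty dt\,\frac{f(t)}{(t+z)^2}.
\label{Af}
\ee
Rotating the contour through angles up to $\pm3\pi/4$ continues $\cA^f$ to a bounded function on $S$, with $z_0=2t_*$. It has the same limit as $f$, if there is one, and its spectral function is $f$. Lemmas~\ref{plana} and \ref{watson} then apply with $\cA_0=\cA^f$.

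\subsection{Matching without a trajectory}

\begin{theorem}\label{irregular}
Let the OPE have radius $R$, and let the distinct masses satisfy
\[
\gamma=\liminf_{n\to\infty}\,[M^2(n+1)-M^2(n)]>\pi/R.
\]
Let $\varphi_n$ be the functions of Lemma~\ref{interp} for the sequence $M^2(n)$ and some $T\in(\pi/\gamma,R)$. They depend only on the masses and on $T$.
\begin{itemize}
\item[(i)] $F^2(n)=\int_{z_0}^\infty dt\,\rope(t)\varphi_n(t)+O(n^{-N})$ for every $N$.
\item[(ii)] If a second correlator of radius $R$ has the same masses and the same $\rho_k$, the two sets of residues differ by $O(e^{-cM^2(n)})$ for every $c<\sqrt{R^2-\pi^2/\gamma^2}$.
\item[(iii)] If the spacing tends to a limit $B$, then $F^2(n)\to B\rho_\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is Eq.~(\ref{smear}) with $h=h_n$ and $s=M^2(n)$. For (ii), the difference of the two Dirichlet series is analytic in $|\sigma|<R$ by Lemma~\ref{borel}. We argue as for Eq.~(\ref{master}), where now the last term is absent, with $T>\pi/\gamma$ and $c^2+T^2<R^2$.

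For (iii), use Eq.~(\ref{smear}) with $s=M^2(n)$ and $\varphi(t)=\hat\chi(t)\sin(\pi t/B)/(\pi t/B)$. Here $\chi$ has unit integral and is supported in $|\tau|<\min(\pi/B,R-\pi/B)$. Then $\varphi(0)=1$, $\varphi$ vanishes at the other multiples of $B$, and $\int\varphi=B$. The sum in Eq.~(\ref{smear}) is $F^2(n)+o(1)$, and the integral tends to $B\rho_\infty$.
\end{proof}

\subsection{Matching to all orders in $1/n$}\label{allorders}

Consider a spectrum with a possibly divergent asymptotic expansion
\be
M^2(n)\sim Bn+\sum_{s\ge0}\frac{b_s(n)}{n^s}.
\label{mass}
\ee
Each $b_s$ is real for $n>0$, is analytic for large $|n|$ in $|\arg n|<\pi$, and grows there at most like a power of $\ln|n|$. This includes the ansatz of Ref.~\cite{MP1}, where the $b_s$ are constants.

Let $\lambda(n)$ be the truncation at $s\le J$. For large $|t|$ with $|\arg t|\le3\pi/4$, the map $n\mapsto n+[t-\lambda(n)]/B$ is a contraction of the disc $|n-t/B|\le|t|/(2B)$. Its fixed point is an analytic inverse $\nu(t)$ with $\nu'\to1/B$. The spectrum follows this trajectory with accuracy $O(n^{-J})$. Since $J$ is arbitrary, Theorem~\ref{main}(i) and Eq.~(\ref{c}) give, for $RB>\pi$,
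\be
F^2(n)\sim\frac{dM^2(n)}{dn}\sum_{k\ge0}\rho_k\big(M^2(n)\big)
\label{all}
\ee
to all orders in $1/n$, with the series (\ref{mass}) differentiated term by term. The existence of an expansion for $F^2(n)$ is part of the conclusion. If one assumes its existence instead, as in Ref.~\cite{MP1}, the growth bound can be dropped.

\begin{proposition}
Replace Eqs.~(\ref{H1}) and (\ref{H2}) by $\cA_k=O(|z|^{1/2-k})$ on $S$ and $\cA-\sum_{k<N}\cA_k=O(z^{1/2-N})$ for $z>0$, for each fixed $k$ and $N$. Assume Eq.~(\ref{mass}) and $F^2(n)\sim\sum_sF_s^2(n)/n^s$, where the $F_s^2$ are functions of the same type as the $b_s$ and $F_0^2$ is bounded. Then Eq.~(\ref{all}) holds.
\end{proposition}

\begin{proof}
Truncate both expansions at $s\le J$, and write the truncated residues as $f(\lambda_n)/\nu'(\lambda_n)$. By Lemmas~\ref{plana} and \ref{watson}, the Adler function of the truncated model is $\cA^f$ plus an asymptotic series in $1/z$.

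The true masses and residues differ from the truncated ones by $O(n^{-J})$. Expand $z/(z+M^2)^2$ in $1/z$ with a remainder $O(M^{2(J-2)}z^{1-J})$, and take the difference of the two models level by level. All the resulting sums converge, so the two Adler functions differ by a polynomial in $1/z$ plus $O(z^{1-J})$.

Hence, for some polynomial $P$ with $P(0)=0$, the function
\[
U(z)=\cA^f(z)-\sum_{k<J}\cA_k(z)-P(1/z)
\]
is $O(z^{1-J})$ for $z>0$ and $O(|z|^{1/2})$ on $S$. By the Phragm\'en--Lindel\"of theorem the growth exponent is bounded by the linear interpolation between $\arg z=0$ and $\arg z=\pm3\pi/2$. This gives $U=O(|z|^{1-J/3})$ for $|\arg z|\le\pi$. The angular average (\ref{rho}) removes $P$ and leaves $f(t)-\sum_{k<J}\rho_k(t)=O(t^{1-J/3})$. Since $J$ is arbitrary, Eq.~(\ref{all}) follows.
\end{proof}

For explicit expressions, put $\vartheta=t\,d/dt$, $\hat\rho_k=t^k\rho_k$ and $u=M^2(n)/(Bn)-1$. Taylor expansion of Eq.~(\ref{all}) gives
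\be
F^2(n)\sim\frac{dM^2}{dn}\sum_{k,j\ge0}\frac{u^j}{(Bn)^k}\binom{\vartheta-k}{j}\hat\rho_k(t)\Big|_{t=Bn}.
\ee
Take $M^2(n)=Bn+A+C/n+D/n^2+\cdots$ and $\rho_1=0$, as there is no operator of dimension two. The coefficients of $1/n^s$, evaluated at $t=Bn$, are
\begin{align}
F_0^2&=B\rho_0,\qquad F_1^2=A\,\vartheta\rho_0,\\
F_2^2&=(\vartheta-1)\Big[C\rho_0+\frac{A^2}{2B}\vartheta\rho_0\Big]+\frac{\hat\rho_2}{B},\\
F_3^2&=(\vartheta-2)\Big[D\rho_0+\frac{AC}{B}\vartheta\rho_0+\frac{A^3}{6B^2}\vartheta(\vartheta-1)\rho_0+\frac{A}{B^2}\hat\rho_2\Big]+\frac{\hat\rho_3}{B^2}.
\end{align}
As a check, the Wilson coefficients quoted in Ref.~\cite{MP1} give, at the lowest order in $\als$,
\[
\vartheta\rho_0=-\frac{11}{32\pi^2}\rho_\infty N_c^2\als^2,\qquad
\hat\rho_2=\frac{35}{88}\rho_\infty\als^2\,\beta\langle G^2\rangle .
\]
With these, $F_0^2$, $F_1^2$ and $F_2^2$ reproduce the LO, NLO and NNLO results of that paper.

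\section{Axial versus vector correlators}

Everything above applies to the axial-vector current, with the pion counted as a state of zero mass. The two OPEs agree through dimension four. Suppose that both spectra have expansions of the form (\ref{mass}) and that $R_XB_X>\pi$ for $X=V,A$. Then
\be
\frac{F_X^2(n)}{dM_X^2/dn}=(\rho_0+\rho_2)\big(M_X^2(n)\big)+O(n^{-5/2}),
\ee
with the same function $\rho_0+\rho_2$ in both channels. The relations between the two towers found in Ref.~\cite{MP1} thus hold for the individual states, without any ansatz for the residues.

The slopes remain independent, as argued in Refs.~\cite{GP2,CGP,MP1}. The example of Ref.~\cite{MP1} matched the logarithms but left the constant terms open. Theorem~\ref{sharp} with $\epsilon=0$ supplies, for any $B_V$ and $B_A$, positive models that also match the constant terms through any given dimension. These include the two Weinberg sum rules. The large orders of the OPE impose the bound $B_X\le2\pi/R_X$ in each channel separately, and the same models attain it.

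\section{Conclusions}

We have shown that a bound on the divergence of the Euclidean OPE can replace the smoothness assumption in the matching of Regge models. For $\pi<RB\le2\pi$ the residue of each high level is given by the discontinuity of the OPE to all orders in $1/n$. On an analytic trajectory the error decays at the optimal rate $\sqrt{R^2-\pi^2/B^2}$. For $RB\le\pi$ the OPE data leave the individual residues undetermined at leading order, and $RB>2\pi$ is impossible.

For the slopes fitted in Ref.~\cite{MP1}, between $1.1$ and $1.5\ {\rm GeV}^2$, the threshold $\pi/B$ lies between about $2$ and $3\ {\rm GeV}^{-2}$. At $R=2\pi/B$ the error bound falls by a factor close to $e^{\sqrt3\pi}\simeq230$ from one level to the next. We have not estimated its prefactor, so we draw no conclusion about the lightest mesons.

Whether large $N_c$ QCD satisfies $RB>\pi$ is open. It would not if the condensates grew like $(2k)!$. A dense set of daughter states that does not cluster into levels is also outside our assumptions. For a spectrum of the form (\ref{mass}) the theorem leaves two possibilities: either Eq.~(\ref{all}) holds for every high level, or the OPE has no radius larger than $\pi/B$.

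\end{document}
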